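\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title{Long-range first-passage percolation: The scaling limit in the
polynomial regime and the growth law at $\alpha=2d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study first-passage percolation on $\Z^d$ in which every pair of sites $x,y$
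is joined by an edge with an exponential passage time of rate about
$|x-y|^{-\alpha}$. For $2d\le\alpha<2d+1$ the growth is faster than linear, and
passage times were known only on a logarithmic scale. We find their exact
first-order behavior throughout this range, in every dimension. For
$2d<\alpha<2d+1$, the rescaled metric converges to an explicit self-similar
random metric on $\R^d$, and the rescaled ball converges to a random compact set.
For $\alpha=2d$, we prove a law of large numbers with an explicit constant, which
confirms and refines a prediction of Hallatschek and Fisher. Two of our estimates parallel the
cut-set and greedy methods developed for the explosion problem of doubly
stochastic Yule cascades.
\end{abstract}
\noindent\textbf{AMS subject classification.} 60K35, 60F17, 60J80.

\section{Introduction}\label{intro}

An infection or an invading species that occasionally makes long jumps need not
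advance as a front. It founds distant colonies, which grow and found colonies of
their own. The basic stochastic model for this is the simple epidemic of Mollison
\cite{Mol}, in which an infected site $x$ infects each other site $y$ at rate
$J(x-y)$ and never recovers. We use its formulation as a random metric.

\begin{defi}[Long-range first-passage percolation]
Let $J:\Z^d\setminus\{0\}\to(0,\infty)$ be even and summable. Assign independent
times $\tau_{xy}\sim\mathrm{Exp}(J(x-y))$ to the edges $\{x,y\}$ of the complete
graph on $\Z^d$. The time $\tau(\pi)$ of a finite path $\pi$ is the sum of the
times of its edges. The \emph{passage time} and the \emph{ball} are
\[
T(x,y)=\inf\{\tau(\pi):\ \pi\text{ joins }x\text{ to }y\},\qquad
B_t=\{x\in\Z^d:\ T(0,x)\le t\}.
\]
\end{defi}

For $J(z)=\|z\|_1^{-\alpha}$, the phase diagram was found by Chatterjee and Dey
\cite{CD}. When $\alpha>2d+1$ they proved a shape theorem: $t^{-1}B_t$ converges
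to a deterministic convex body. Below this threshold the growth is superlinear,
and their results are much less precise. They showed that, with probability
tending to one as $|x|\to\infty$,
\begin{equation}\label{known}
T(0,x)=|x|^{\alpha-2d+o(1)}\ \text{ if }2d<\alpha<2d+1,\qquad
c\le\frac{\log T(0,x)}{\sqrt{\log|x|}}\le C\ \text{ if }\alpha=2d.
\end{equation}
Hallatschek and Fisher \cite{HF} studied the same regimes through a heuristic
recursion relating the size of the ball at time $t$ to its size at time $t/2$. At
$\alpha=2d$ they predicted that the logarithm of the radius is asymptotic to
$(\log t)^2/(4d\log2)$.

The growth exponents have since been studied in inhomogeneous models
\cite{KLLS1,KLLS2,CDK}. Limit theorems have been obtained on the torus for
$\alpha<d$ \cite{HL}, and in the linear regime in one dimension \cite{CD2}. To
our knowledge it has remained open what replaces the shape theorem when
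$2d\le\alpha<2d+1$, and whether $T(0,x)$ has a limit there under any
normalization. This paper answers both questions. The closest analogue is the
construction by Ding, Fan and Huang \cite{DFH} of the scaling limit of the graph
distance in long-range Bernoulli percolation with decay exponent $2d$. In that
limit the long edges cost nothing. In ours they carry all of the passage time.

Two of our estimates parallel, and take their terminology from, the work of Dascaliuc, Pham, Thomann and Waymire
\cite{DPTW} on doubly stochastic Yule (DSY) cascades, which are trees of
exponential clocks with random intensities. They bound passage times from above
along a greedily chosen path. They bound them from below by cutting all paths at
successive passage sets, and showing that an inspection process on the resulting
reduced tree is subcritical. Here a greedy choice of edges produces a DSY
cascade, and a similar inspection is run on the tree of self-avoiding paths. Together
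they remove the $o(1)$ from \eqref{known}. The inspection also shows that a
geodesic uses few edges that are both long and unusually fast. This is what
identifies the limit: at a suitable scale, a geodesic consists of finitely many
long edges separated by gaps that can be closed at negligible cost.

\begin{rem}
Several other ingredients are borrowed. Binary hierarchies of long edges were
used by Biskup \cite{Bis} and in \cite{CD}. The combination of coarse-graining
with the van den Berg--Kesten inequality goes back to Kesten \cite{Kes}, and our
induction on scales is related to that of Berger \cite{Ber}. Sprinkling is a
standard device in percolation \cite{ACCFR}. Self-bounding inequalities for the
mean volume of a ball appear in \cite{Tra,CD}. At $\alpha=2d$ we need a version
that loses only a factor $1+o(1)$, together with a matching lower bound.
\end{rem}

\section{Main results and organization of the paper}\label{results}

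Throughout, $d\ge1$ and $|\cdot|$ is the maximum norm, which we also use to
measure the length of an edge. We always assume the following.
\begin{enumerate}[(A)]
\item $J(z)\sim L(|z|)\,j(z)$ as $|z|\to\infty$, where $L$ is slowly varying and
$j:\R^d\setminus\{0\}\to(0,\infty)$ is continuous, even and homogeneous of degree
$-\alpha$.
\end{enumerate}
Each result also requires one of two further conditions.
\begin{enumerate}[(A)]\setcounter{enumi}{1}
\item (Polynomial regime) $\gamma:=\alpha-2d$ belongs to $(0,1)$.
\item (Marginal regime) $\alpha=2d$ and $L\equiv1$.
\end{enumerate}
Under (B), put $\gamma_1=\gamma/2$ and $\gamma_2=(1+\gamma)/2$. By Karamata's
representation \cite[Thm.\ 1.3.1]{BGT}, we have
$L(r)\sim c\exp\int_1^r\epsilon(s)\,ds/s$ with $\epsilon(s)\to0$. After changing
$c$, we may take $\epsilon=0$ on as long an initial interval as we wish. Hence
there is a continuous function $a$ with $a(r)\sim r^\gamma/L(r)$ as $r\to\infty$,
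with $a(0)=0$, and with
\begin{equation}\label{potter}
(R/r)^{\gamma_1}\le a(R)/a(r)\le(R/r)^{\gamma_2}\qquad\forall\,0<r\le R.
\end{equation}
If $L\equiv1$, one can take $a(r)=r^\gamma$. For $r\in\N$, let $\sigma_r$ be the
least passage time from $\{0,\dots,r-1\}^d$ to the complement of
$\{-r,\dots,2r-1\}^d$. Our first result says that $a(r)$ is the time scale
belonging to the distance $r$.

\begin{thm}\label{order}
Assume \textup{(A), (B)}. Then:
\begin{enumerate}[(i)]
\item For each $q\ge1$ there is $C_q<\infty$ such that
$\|T(x,y)\|_{L^q}\le C_q\,a(|x-y|)$ for all $x,y\in\Z^d$.
\item $\displaystyle\lim_{\delta\downarrow0}\ \sup_{r\in\N}\
\PP(\sigma_r<\delta a(r))=0$.
\end{enumerate}
\end{thm}

This is proved in Section \ref{sec-order}. We next define the limit. Let
$\mathcal E$ be the locally compact space of marked edges $(\{u,v\},s)$, with
$u\ne v$ in $\R^d$ and $s\in[0,\infty)$. Let $\Pi$ be the Poisson process on
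$\mathcal E$ in which the mean number of edges with mark at most $t$ between
disjoint sets $S,S'$ is $t\int_S\int_{S'}j(u-v)\,dv\,du$.

\begin{defi}[Chain metric]
A \emph{chain} from $x$ to $y$ in $\Pi$ is a finite, possibly empty, sequence
$(u_i,v_i,s_i)_{1\le i\le m}$ with $(\{u_i,v_i\},s_i)\in\Pi$. With $v_0=x$ and
$u_{m+1}=y$, its \emph{time} is $\sum_{i=1}^ms_i$ and its \emph{defect} is
$\sum_{i=0}^m|u_{i+1}-v_i|^\gamma$. Set
\[
D(x,y)=\lim_{\eps\downarrow0}\ \inf\{\text{times of chains from $x$ to $y$ with
defect at most }\eps\}.
\]
\end{defi}

For real $n\ge1$, let $\Pi_n$ be the point process on $\mathcal E$ with atoms
$(\{x/n,y/n\},\tau_{xy}/a(n))$. Define $T_n(x/n,y/n)=T(x,y)/a(n)$ for
$x,y\in\Z^d$, and extend $T_n$ to $\R^{2d}$ by multilinear interpolation. Point
measures carry the vague topology, and $C(\R^{2d})$ carries the topology of
locally uniform convergence.

\begin{thm}\label{limit}
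Assume \textup{(A), (B)}. Then:
\begin{enumerate}[(i)]
\item Almost surely, $D$ is a finite metric on $\R^d$ that generates the usual
topology, and its closed balls are compact.
\item $(\Pi_n,T_n)$ converges in distribution to $(\Pi,D)$ as $n\to\infty$.
\item For each $c>0$, $D(c\,\cdot,c\,\cdot)$ has the law of $c^\gamma D$.
Moreover, $\PP(D(0,x)<h)>0$ for all $x\in\R^d$ and $h>0$. In particular, $D(0,x)$
is not deterministic for $x\ne0$.
\end{enumerate}
\end{thm}

The proof occupies Section \ref{sec-limit}. In Section \ref{sec-shape} we deduce
the following substitute for the shape theorem.

\begin{cor}\label{shape}
Assume \textup{(A), (B)}. Let $n=a^{-1}(t)$ and
$\mathcal B=\{x\in\R^d:D(0,x)\le1\}$. As $t\to\infty$,
\[
\big(n^{-1}B_t,\ n^{-d}\card B_t\big)\longrightarrow
\big(\mathcal B,\ \Leb(\mathcal B)\big)
\]
in distribution, with the Hausdorff distance in the first coordinate. The set
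$\mathcal B$ is a.s.\ a compact neighborhood of $0$, and its diameter is an
unbounded random variable.
\end{cor}

In the marginal regime, the passage time is deterministic to first order. Put
\[
\omega=\Leb\{z:j(z)\ge1\},\qquad
b_*=\log\big(\omega^2\sqrt{\pi^3\log2}\,\big),\qquad
w(x)=2\sqrt{d\,\log2\,\log|x|}.
\]

\begin{thm}\label{marginal}
Assume \textup{(A), (C)}. Then
\[
\frac{T(0,x)}{\sqrt{w(x)}\;e^{w(x)}}\longrightarrow
\frac1{\omega^2\sqrt{e\,\pi^3\log2}}\qquad\text{in probability as }|x|\to\infty.
\]
Furthermore, in probability as $t\to\infty$,
\[
\log\card B_t=\frac{(\log t)^2-\log t\,\log\log t+(1+2b_*+o(1))\log t}{4\log2},
\qquad \frac{\log\diam B_t}{(\log t)^2}\to\frac1{4d\log2}.
\]
\end{thm}

This is proved in Section \ref{sec-marginal}. Section \ref{sec-examples}
specializes the results to pure power laws.

\section{Preliminary notions}\label{prelim}

Write $S(x,\rho)=\{y\in\Z^d:|y-x|\le\rho\}$ for $x\in\Z^d$. This box has at least
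$\rho^d$ points for every $\rho\ge0$.

Let $\bar J=\sum_zJ(z)$. The density of $\tau_{xy}$ is at most $J(x-y)$, so
\begin{equation}\label{count}
\EE\card\{\text{self-avoiding paths from $0$ with $m$ edges and time}\le t\}
\le(\bar Jt)^m/m!.
\end{equation}
Thus a.s.\ only finitely many self-avoiding paths from a given site have time at
most $t$, and each $T(x,y)$ is attained by a self-avoiding path, called a
geodesic. It follows that $T(0,x)$ has no atoms for $x\ne0$. Hence
$V(t):=\EE\card B_t$ is finite and continuous.

We use the van den Berg--Kesten inequality \cite{BK,Kes} in the following form.

\begin{lem}\label{bk}
Let $\mathcal P_1,\dots,\mathcal P_m$ be families of finite self-avoiding paths,
let $F\subset[0,\infty)^m$ be a decreasing Borel set, and let
$\tau^1,\dots,\tau^m$ be independent copies of $\tau$. Then
\[
\PP\big(\exists\text{ edge-disjoint }\pi_i\in\mathcal P_i:(\tau(\pi_i))_i\in F\big)
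\le\PP\big(\exists\,\pi_i\in\mathcal P_i:(\tau^i(\pi_i))_i\in F\big).
\]
\end{lem}
\begin{proof}
We recall the argument. By monotone convergence, assume the families are finite.
One edge $e$ at a time, let the $i$th path use $\tau^i_e$ instead of $\tau_e$.
Given all other variables, disjointness shows that the event changes from
$\bigcup_i\{\tau_e\in I_i\}$ to $\bigcup_i\{\tau_e^i\in I_i\}$, for some initial
segments $I_i$ of $[0,\infty)$. The first union has probability
$\max_i\PP(\tau_e\in I_i)$, so the probability does not decrease.
\end{proof}

For $r\in\N$ and $i\in\Z^d$, let $Q_r(i)=ri+\{0,\dots,r-1\}^d$ and
$Q^*_r(i)=\bigcup_{|i'-i|\le1}Q_r(i')$.

\begin{defi}[Crossings]
For $|i'-i|\ge2$, an \emph{$r$-crossing from $i$ to $i'$} is a self-avoiding path
that starts in $Q_r(i)$, ends in $Q_r(i')$, and has all its vertices but the last
in $Q_r^*(i)$.
\end{defi}

Cut a finite self-avoiding path $\pi$ starting in $Q_r(i)$ at its first vertex
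outside $Q_r^*(i)$, and repeat from that vertex. This splits $\pi$ into
$N_r(\pi)$ crossings and a remainder, which does not leave its enlarged cube. Two
facts are immediate.
\begin{enumerate}
\item[(P1)] Every edge of $\pi$ of length at least $3r$ is the last edge of one
of the crossings.
\item[(P2)] The remainder, and each crossing with its last edge removed, has
endpoints at distance less than $2r$.
\end{enumerate}
In the tree of self-avoiding paths, those that have just completed their $k$th
crossing separate the root from infinity. They play the role of the $k$th passage
cut-set in \cite{DPTW}.

\section{Proof of Theorem \ref{order}}\label{sec-order}

By (A) and (B), $J(z)$ lies between two positive multiples of $|z|^{-2d}/a(|z|)$.
Hence there is $C_0$ such that
\begin{equation}\label{tail}
\sum_{|z|\ge r}J(z)\le\frac{C_0}{r^d\,a(r)}\qquad\forall\,r\ge1.
\end{equation}

\subsection{The greedy cascade}

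Fix $\beta\in(0,1/8]$ with $\beta^{\gamma_1}\le1/4$. We attach pairs of sites
$(x_v,y_v)$ to the vertices $v$ of a binary tree, starting with $(x,y)$ at the
root. Put $R_v=|x_v-y_v|$. If $R_v=0$, then $v$ is a leaf. Otherwise, select the
fastest edge $\{x',y'\}$ with $x'\in S(x_v,\beta R_v)$ and
$y'\in S(y_v,\beta R_v)$, and call its time $Y_v$. Give the two children of $v$
the pairs $(x_v,x')$ and $(y',y_v)$. Set $Y_v=0$ at leaves and their descendants.

In generation $k$ we have $R_v\le\beta^k|x-y|$. So the construction stops, and
the selected edges join $x$ to $y$.

The edges examined at $v$ have lengths in $[3R_v/4,5R_v/4]$. They are therefore
shorter than all edges examined at the ancestors of $v$. Given the latter, $Y_v$
is exponential at a non-leaf $v$, with intensity
\[
\lambda_v\ge c\,(\beta R_v)^{2d}\,\frac{(5R_v/4)^{-2d}}{a(5R_v/4)}
\ge\frac{c'}{a(R_v)}.
\]
The family $\{Y_v\}$ is the DSY cascade mentioned in the introduction. By
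Minkowski's inequality and \eqref{potter},
\[
\|T(x,y)\|_{L^q}\le\sum_v\|Y_v\|_{L^q}
\le C\sum_{k\ge0}2^k\beta^{k\gamma_1}a(|x-y|)\le2C\,a(|x-y|),
\]
where $C$ depends on $q$. This proves Part (i).

\subsection{Inspection of the cut-sets}

Let $F_{r,\eta}(\pi)$ be the number of edges of $\pi$ with length at least $3r$
and time less than $\eta a(r)$.

\begin{lem}\label{inspect}
There are $\delta_0\in(0,1)$ and $C_1<\infty$ with the following property. Let
$r\in\N$ and $\delta,\eta\in(0,\delta_0]$, and suppose that
$\PP(\sigma_r<\delta a(r))\le\delta_0$. Then, for each $i_0\in\Z^d$ and $u>0$,
with probability at least $1-e^{-u}$ every finite self-avoiding path $\pi$
starting in $Q_r(i_0)$ satisfies
\begin{equation}\label{inspection}
N_r(\pi)+F_{r,\eta}(\pi)\log\frac{\delta_0}\eta
\le C_1\frac{\tau(\pi)}{\delta a(r)}+u.
\end{equation}
\end{lem}

\begin{proof}
Inspect each crossing and give it a label. The label is $\star$ if its last edge
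has length at least $3r$ and time less than $\eta a(r)$. Otherwise, the label is
the integer part $m$ of its time divided by $\delta a(r)$. A crossing from $i$ to
$i'$ then witnesses the corresponding one of the events
\begin{align*}
E(i,i',\star)&=\{\text{some edge from $Q^*_r(i)$ to $Q_r(i')$ has length}\ge3r
\text{ and time}<\eta a(r)\},\\
E(i,i',m)&=\{\text{some $r$-crossing from $i$ to $i'$ has time}<(m+1)\delta a(r)\}.
\end{align*}

Put $C_*=3^dC_0$. By \eqref{tail}, the mean number of oriented edges starting in
$Q_r^*(i)$ with length at least $r$ and time less than $sa(r)$ is at most $C_*s$.
If $|i'-i|\ge3$, a crossing from $i$ to $i'$ ends with an edge of length at least
$r$. There are fewer than $5^d$ indices with $|i'-i|=2$. Therefore
\begin{gather*}
\sum_{i'}\PP(E(i,i',\star))\le C_*\eta,\qquad
\sum_{i'}\PP(E(i,i',0))\le(5^d+C_*)\delta_0,\\
\sum_{i'}\PP(E(i,i',m))\le5^d+C_*(m+1)\qquad\forall\,m\ge1.
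\end{gather*}
Assign to the labels the weights $g(\star)=e\delta_0/\eta$ and
$g(m)=e^{1-C_1m}$. If $C_1$ is large and $\delta_0$ is small, depending only on
$d$ and $C_0$, then
\begin{equation}\label{subcritical}
\sum_{i'}\ \sum_{l\in\{\star,0,1,\dots\}}g(l)\,\PP(E(i,i',l))\le\frac12.
\end{equation}

Consider the reduced tree whose vertices in generation $N\ge1$ are the sequences
$(i_k,l_k)_{1\le k\le N}$ of cubes and labels produced by self-avoiding paths
from $Q_r(i_0)$. Give such a vertex the weight $\prod_kg(l_k)$. The crossings of
a self-avoiding path are edge-disjoint. By Lemma \ref{bk}, a given sequence
therefore belongs to the tree with probability at most
$\prod_k\PP(E(i_{k-1},i_k,l_k))$. By \eqref{subcritical}, the mean total weight
of the tree is at most $\sum_{N\ge1}2^{-N}=1$.

By Markov's inequality, with probability at least $1-e^{-u}$ no vertex has weight
above $e^u$. By (P1), the path $\pi$ has exactly $F_{r,\eta}(\pi)$ labels
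$\star$. Its integer labels sum to at most $\tau(\pi)/(\delta a(r))$. Taking the
logarithm of its weight gives \eqref{inspection} if $N_r(\pi)\ge1$. If
$N_r(\pi)=0$, the left side of \eqref{inspection} vanishes.
\end{proof}

We now prove Part (ii). Fix $p\in(0,\delta_0]$. Since $\gamma_2<1$, there is an
integer $M\ge2$ with
\[
C_1(2M)^{\gamma_2}\le M/6-1,\qquad(2M)^de^{-M/6}\le p/2.
\]
Choose $\delta\in(0,\delta_0]$ so small that $C_0(6M)^{d}\,2M\delta\le p/2$ and
that
\begin{equation}\label{induct}
\PP(\sigma_R<\delta a(R))\le p
\end{equation}
for all $R<M$. This is possible because $\sigma_R>0$ a.s. We extend
\eqref{induct} to all $R$ by induction.

Let $R\ge M$ and $r=\lfloor R/M\rfloor$, so that $Mr\le R<2Mr$. If
$\sigma_R<\delta a(R)$, there is an $R$-crossing $\pi$ starting in $Q_R(0)$ with
$\tau(\pi)<\delta a(R)$. By \eqref{tail}, the probability that some such $\pi$
has an edge of length at least $r$ is at most
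\[
(3R)^d\,\delta a(R)\,\frac{C_0}{r^da(r)}\le C_0(6M)^d\,2M\delta\le p/2.
\]
Suppose instead that all edges of $\pi$ are shorter than $r$. Its endpoints are
more than $R$ apart, so (P2) gives $3r(N_r(\pi)+1)>R$. Hence
\[
N_r(\pi)>M/3-1\ge C_1(2M)^{\gamma_2}+M/6
\ge C_1\frac{\tau(\pi)}{\delta a(r)}+M/6.
\]
The cube $Q_R(0)$ is covered by $(2M)^d$ cubes $Q_r(i_0)$. By the induction
hypothesis, Lemma \ref{inspect} applies to each of them, with $\eta=\delta_0$ and
$u=M/6$. So this second case has probability at most $(2M)^de^{-M/6}\le p/2$.
This proves \eqref{induct} for all $R$, and with it Theorem \ref{order}.

\section{Proof of Theorem \ref{limit}}\label{sec-limit}

We write $x_n=\lfloor nx\rfloor$, coordinatewise, for $x\in\R^d$. Chains in
$\Pi_n$ are defined in the same way as chains in $\Pi$.

\subsection{Reducing a geodesic to a finite chain}

\begin{lem}\label{chain}
Let $x,y\in\R^d$ and $\eps>0$. There are a compact set
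$\mathcal K\subset\mathcal E$ and an integer $m_0$ such that the following holds
for all large $n$ with probability at least $1-\eps$. There is a chain in $\Pi_n$
from $x_n/n$ to $y_n/n$ with at most $m_0$ edges, all in $\mathcal K$, whose time
is at most $T(x_n,y_n)/a(n)$ and whose defect is at most $\eps$.
\end{lem}

\begin{proof}
Let $\pi$ be a geodesic from $x_n$ to $y_n$. By Theorem \ref{order}(i) and then
(ii), there are $t\ge1$ and $R<\infty$ such that, for large $n$ and with
probability at least $1-\eps/2$,
\begin{equation}\label{confined}
\tau(\pi)\le t\,a(n)\qquad\text{and}\qquad\pi\subset S(x_n,Rn).
\end{equation}
By Theorem \ref{order}(ii), fix $\delta\le\delta_0$ for which the hypothesis of
Lemma \ref{inspect} holds for all $r$. Choose $u_0$ with
$\sum_{k\ge1}\exp(-u_02^{k\gamma})\le\eps/2$, and put $A=2C_1t/\delta+u_0$. Choose
$\eta<\delta_0$ small, and then $K\in\N$ large, so that
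\begin{equation}\label{chi}
\chi:=\frac A{\log(\delta_0/\eta)}+\frac{3t}{K\eta(1-2^{-\gamma})}
\qquad\text{satisfies}\qquad\chi^{1-\gamma}(5A+5)^\gamma\le\eps.
\end{equation}

Let $r_k=\lfloor2^{-k}n\rfloor$. For large $n$ we have
$a(r_k)\ge2^{-k\gamma}a(n)/2$ for all $1\le k\le K$. Apply Lemma \ref{inspect} at
each of these scales, with $u=u_02^{k\gamma}$. With probability at least
$1-\eps$, both \eqref{confined} and
\begin{equation}\label{allscales}
N_{r_k}(\pi)+F_{r_k,\eta}(\pi)\log(\delta_0/\eta)\le A2^{k\gamma}
\qquad\forall\,1\le k\le K
\end{equation}
hold. We work on this event.

Let $s_k$ be the number of edges of $\pi$ with time at least $\eta a(r_k)$. An
edge $e$ is counted in $s_k$ only if $2^{-k\gamma}\le2\tau_e/(\eta a(n))$. Summing
a geometric series for each edge gives
\[
\sum_{k=1}^K2^{-k\gamma}(s_k+1)\le\frac{2t/\eta+1}{1-2^{-\gamma}}
\le\frac{3t}{\eta(1-2^{-\gamma})}.
\]
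Take the index $k\le K$ with the smallest summand. By \eqref{chi} and
\eqref{allscales},
\[
F_{r_k,\eta}(\pi)+s_k+1\le\chi2^{k\gamma}.
\]

Form a chain from the edges of $\pi$ of length at least $3r_k$, in their order
along $\pi$. Each of them is counted in $F_{r_k,\eta}(\pi)$ or in $s_k$. So the
number $m$ of its edges satisfies $m+1\le\chi2^{k\gamma}$. Let $g_0,\dots,g_m$ be
the lengths of its gaps, after division by $n$. By (P1), each crossing of $\pi$,
and the remainder, contributes to only one gap. By (P2), it contributes a
displacement of less than $2r_k+3r_k$. Thus
\[
\sum_{i=0}^mg_i\le5\cdot2^{-k}(N_{r_k}(\pi)+1)\le(5A+5)\,2^{-k(1-\gamma)}.
\]
In H\"older's inequality the powers of $2^k$ cancel:
\[
\sum_{i=0}^mg_i^\gamma\le(m+1)^{1-\gamma}\Big(\sum_{i=0}^mg_i\Big)^\gamma
\le\chi^{1-\gamma}(5A+5)^\gamma\le\eps.
\]
The chain has at most $\chi2^{K\gamma}$ edges. For large $n$, their rescaled
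lengths are at least $2^{-K}$, their endpoints lie within $R+1$ of $x$, and their
marks are at most $t$. These conditions define a compact set $\mathcal K$.
\end{proof}

\subsection{Tightness and identification of the limit}

By (A), $n^{2d}a(n)J(x_n-y_n)\to j(x-y)$ locally uniformly on $\{x\ne y\}$. So
the mean measure of $\Pi_n$ converges vaguely to that of $\Pi$. The atoms of
$\Pi_n$ are independent, and each lies in a given compact set with probability
$O(n^{-2d})$. By the Poisson limit theorem for null arrays
\cite[Thm.\ 16.18]{Kal}, $\Pi_n$ converges in distribution to $\Pi$.

The triangle inequality, Theorem \ref{order}(i) and \eqref{potter} give
\[
\|T_n(\xi)-T_n(\xi')\|_{L^q}\le C_q'\,|\xi-\xi'|^{\gamma_1}
\]
for $\xi,\xi'\in n^{-1}\Z^{2d}$ with $|\xi-\xi'|\le1$. Multilinear interpolation
extends this bound to $\R^{2d}$, with a larger constant. Also $T_n(0,0)=0$. Taking
$q>2d/\gamma_1$, Kolmogorov's criterion \cite[Cor.\ 16.9]{Kal} shows that $(T_n)$
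is tight.

Let $(\Pi,T_\infty)$ be a limit of $(\Pi_n,T_n)$ along a sequence $n\to\infty$.
By Skorokhod's theorem, we may assume that the convergence is almost sure. Then
$T_\infty$ is a continuous pseudometric. Every atom of $\Pi$ is a limit of atoms
of $\Pi_n$, and every limit point in $\mathcal E$ of atoms of $\Pi_n$, as
$n\to\infty$, is an atom of $\Pi$. We show in three steps that $T_\infty=D$ a.s.

\medskip\noindent
\emph{Step 1: for fixed $x,y$, we have $D(x,y)\le T_\infty(x,y)$ a.s.}
With probability at least $1-\eps$, the event in Lemma \ref{chain} occurs for
infinitely many $n$. In that case a subsequence of the chains converges, by
compactness. The limit is a chain in $\Pi$ from $x$ to $y$, with defect at most
$\eps$ and time at most $T_\infty(x,y)$. Take $\eps=2^{-l}$, $l\in\N$, and apply
the Borel--Cantelli lemma.

\medskip\noindent
\emph{Step 2: for fixed $x,y$, we have $\EE T_\infty(x,y)\le\EE D(x,y)$.}
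The gaps of a chain depend on the environment, so we close them with independent
edges. Fix $\theta>0$, let $\tau'$ be an independent copy of $\tau$, and let $T^+$
be the passage time for the edge times $\min\{\tau_e,\tau'_e/\theta\}$. These are
exponential with rates $(1+\theta)J$, so $T^+$ has the law of $T/(1+\theta)$. Let
$X_n$ be the expectation of $T^+(x_n,y_n)/a(n)$ over $\tau'$ alone. It is a
function of $\Pi_n$.

Fix a realization of $(\Pi_n)_n$ and $\Pi$, and any chain in $\Pi$ from $x$ to
$y$. Approximate its edges by atoms of $\Pi_n$. Travel along these edges using
$\tau$, and across the gaps using $\tau'/\theta$. By Theorem \ref{order}(i), a gap
of rescaled length $g_n\to g$ has mean rescaled cost at most
$C\theta^{-1}a(ng_n)/a(n)$, which tends to $C\theta^{-1}g^\gamma$. Hence
\[
\limsup_nX_n\le\text{time}+C\theta^{-1}\,\text{defect}.
\]
Since the chain was arbitrary, $\limsup_nX_n\le D(x,y)$ a.s. The variables
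$X_n\le T(x_n,y_n)/a(n)$ are bounded in $L^2$. Uniform integrability now gives
\[
\frac{\EE T_\infty(x,y)}{1+\theta}=\lim_n\EE X_n\le\EE D(x,y).
\]
Let $\theta\downarrow0$.

\medskip\noindent
\emph{Step 3: a.s., $D=T_\infty$ everywhere.}
Since $\EE T_\infty(x,y)<\infty$, Steps 1 and 2 show that a.s.\ $D=T_\infty$ on
$\mathbb Q^{2d}$. The function $z\mapsto|z|^\gamma$ is subadditive. By
concatenating chains, we see that $D$ satisfies the triangle inequality. By moving
the two ends of a chain, we see that $D$ is lower semicontinuous. The second fact
gives $D\le T_\infty$ on $\R^{2d}$. The first then gives
\[
|D(x,y)-D(x',y')|\le T_\infty(x,x')+T_\infty(y,y').
\]
So $D$ is continuous, and it equals $T_\infty$ everywhere.

\medskip
All subsequential limits therefore have the law of $(\Pi,D)$. This proves Part
(ii), and shows that $D$ is a.s.\ a finite continuous pseudometric.

\subsection{Properties of the limit}

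For $z\in\R^d$ and $\rho>0$, put
\[
\Sigma(z,\rho)=\inf\{D(x,y):\ |x-z|\le\rho,\ |y-z|\ge6\rho\}.
\]
Let $r=\lceil3\rho n\rceil$, and translate $Q_r(0)$ so that its lowest corner is
$\lfloor n(z-\rho(1,\dots,1))\rfloor$. For $x,y$ as above and large $n$, this cube
contains $x_n$, and its enlargement does not contain $y_n$. Since
$a(r)/a(n)\to(3\rho)^\gamma$, Fatou's lemma gives
\[
\PP\big(\Sigma(z,\rho)<\delta\rho^\gamma\big)\le\sup_r\PP(\sigma_r<\delta a(r)).
\]
By Theorem \ref{order}(ii), a.s.\ $\Sigma(z,\rho)>0$ for all rational $z$ and
$\rho$. Together with continuity, this shows that $D$ is a metric generating the
usual topology. The same bound shows that $\inf_{|y|\ge6\rho}D(0,y)\to\infty$ in
probability as $\rho\to\infty$, and hence a.s.\ by monotonicity. So closed balls
are compact, which proves Part (i).

The map $(\{u,v\},s)\mapsto(\{cu,cv\},c^\gamma s)$ preserves the intensity of
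$\Pi$, because $2d-\alpha+\gamma=0$. This gives the scaling relation in Part
(iii). Finally, let $x\ne0$, let $\Pi'$ be an independent copy of $\Pi$, and let
$D^+\le D$ be the chain metric of $\Pi\cup\Pi'$. It has the law of $D/2$. Given
$\Pi$, choose disjoint open neighborhoods of $0$ and $x$ lying within $D$-distance
$h/6$ of these points. With positive conditional probability, $\Pi'$ has an edge
between them with mark less than $h/6$. Hence
$\PP(D(0,x)<h)=\PP(D^+(0,x)<h/2)>0$. The proof of Theorem \ref{limit} is complete.

\section{Proof of Corollary \ref{shape}}\label{sec-shape}

Put $f=D(0,\cdot)$. Call $s>0$ \emph{exceptional} if $\{f=s\}$ has positive
measure or if $s$ is the value of $f$ at a local minimum. There are only countably
many exceptional values, since each local minimum value is the minimum of $f$ over
a ball with rational center and radius. By scaling, the probability that $s$ is
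exceptional does not depend on $s$. By Fubini's theorem it is zero. So a.s.\
$\mathcal B$ is the closure of $\{f<1\}$, and the two sets have the same measure.

Take any sequence $t\to\infty$, and a coupling in which $T_n\to D$ locally
uniformly a.s. We have $n^{-1}B_t=\{x\in n^{-1}\Z^d:T_n(0,x)\le1\}$. By Theorem
\ref{order}(ii), the radii of these sets are tight. Hence, for each $h\in(0,1)$,
with probability tending to one,
\[
\{f<1-h\}\cap n^{-1}\Z^d\ \subset\ n^{-1}B_t\ \subset\ \{f\le1+h\}.
\]
As $h\downarrow0$, the open sets $\{f<1-h\}$ and the compact sets $\{f\le1+h\}$
both converge to $\mathcal B$, in Hausdorff distance and in measure. This gives
the asserted convergence. The remaining statements follow from Theorem
\ref{limit}(i) and (iii), since $\PP(x\in\mathcal B)>0$ for every $x$.

\section{The marginal regime and proof of Theorem \ref{marginal}}
\label{sec-marginal}

Assume (A), (C). The proof is guided by the relation
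$V(t)^2\approx\pi\omega^2\int_0^tV(s)V(t-s)\,ds$. We construct functions that
satisfy it with a slightly wrong constant, on either side, and show that they
bound the growth of the ball.

\subsection{Comparison functions and bridges}

For $b\in\R$ and large $t$, define $U=U_b$ by
\[
\log U(t)=\frac{y^2-y\log y+(1+2b)y}{4\log2},\qquad y=\log t.
\]
For large $t$ we have $(\log U)'>0$ and $(\log U)''(t)\sim-y/(2t^2\log2)$.
Continue $\log U$ to the left along a tangent line. Then $U$ is positive,
increasing and log-concave on $[0,\infty)$. Put $\kappa_b=e^{-b}\sqrt{\pi\log2}$.

\begin{lem}\label{U}
The following hold as $t\to\infty$.
\begin{enumerate}[(i)]
\item $U(t/c)/U(t)=t^{-\frac12\log_2c+o(1)}$ for each fixed $c\ge1$.
\item The integrals of $U(s)U(t-s)$ over $[0,t]$ and over $[t/3,2t/3]$ are both
asymptotic to $\kappa_bU(t)^2$.
\item If $U(t)=c|x|^d$ with $c>0$ fixed, then
$t\sim t_b(x):=\sqrt{w(x)}\,e^{w(x)-b-1/2}$.
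\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows directly from the definition, as does the sharper relation
\[
U(t/2)^2/U(t)^2\sim e^{-b}\sqrt{2y}/t.
\]
For (ii), substitute $s=t/2+tv/\sqrt y$. The function
$v\mapsto\log\big(U(s)U(t-s)/U(t/2)^2\big)$ is even and concave, and it vanishes at
$0$. By Taylor's formula it tends to $-2v^2/\log2$. For large $t$, concavity
therefore bounds it by $-|v|$ when $|v|\ge1$. By dominated convergence, both
integrals are asymptotic to $U(t/2)^2\,t\sqrt{\pi\log2/(2y)}$, which gives (ii).
In (iii), the equation reads $y^2-y\log y+(1+2b)y=w(x)^2+O(1)$. Taking square
roots gives $y-\frac12\log y+\frac12+b=w(x)+o(1)$, and the claim follows.
\end{proof}

By homogeneity, $\Leb\{\kappa j\ge s\}=\omega\sqrt{\kappa/s}$. Integrating against
$e^{-s}ds$ gives
\begin{equation}\label{volume}
\int_{\R^d}\big(1-e^{-\kappa j(z)}\big)\,dz=\omega\sqrt{\pi\kappa},
\qquad\text{and we note that}\qquad
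\omega\sqrt{\pi\kappa_b}=e^{(b_*-b)/2}.
\end{equation}

Let $S\ni0$ and $S'\ni x$ be disjoint boxes. Write $T_S$ for the passage time
using only edges inside $S$. A \emph{$t$-bridge} is an edge $\{u,v\}$, with
$u\in S$ and $v\in S'$, such that $T_S(0,u)+\tau_{uv}+T_{S'}(x,v)\le t$. Given the
edges inside $S$ and inside $S'$, a $t$-bridge exists with probability
\begin{equation}\label{bridge}
1-\exp\Big(-\sum_{u\in S,\,v\in S'}J(u-v)\big(t-T_S(0,u)-T_{S'}(x,v)\big)_+\Big).
\end{equation}
Let $Z(s)$ and $Z'(s)$ be the numbers of sites with $T_S(0,u)\le s$ and with
$T_{S'}(x,v)\le s$. Then
\begin{equation}\label{convolution}
\sum_{u\in S,\,v\in S'}\big(t-T_S(0,u)-T_{S'}(x,v)\big)_+
=\int_0^tZ(s)Z'(t-s)\,ds.
\end{equation}

\subsection{Upper bound on the growth}

We cut paths at their longest edges. Paths that need more than one cut turn out
to be negligible.

\begin{prop}\label{upper}
Let $b>b_*$. There is $A<\infty$ such that $V\le AU_b$ on $[0,\infty)$. For each
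$h>0$, $\PP(T(0,x)\le(1-h)t_b(x))\to0$ as $|x|\to\infty$.
\end{prop}

\begin{proof}
By \eqref{volume}, fix $\kappa>\kappa_b$ with $\omega\sqrt{\pi\kappa}<1$. Choose
$\eps\in(0,1/4)$ so small that $(3\eps)^d+\omega\sqrt{\pi\kappa}<1$ and that, for
all large $|x|$ and $t$,
\begin{equation}\label{kappa}
J(u-v)\int_0^tU(s)U(t-s)\,ds\le\kappa\,j(x)\,U(t)^2
\qquad\text{whenever }|u|,|v-x|\le\eps|x|.
\end{equation}
This is possible by (A) and Lemma \ref{U}(ii).

Let $A\ge1$, suppose that $V\le AU$ on $[0,t]$, and put $n=(AU(t))^{1/d}$. We
estimate $\PP(T(0,x)\le t)$ for $|x|\ge\eps n$. Since $n\ge U(t)^{1/d}$, all
statements below about large $t$ are uniform in $A\ge1$. Put $\mu=e^2\bar J$. A
self-avoiding path from $0$ to $x$ with time at most $t$ falls under one of three
cases.

\medskip\noindent
\emph{Case 1: it has more than $\mu t$ edges.} Let $q_t(x)$ be the probability
that such a path exists. By \eqref{count},
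$\sum_xq_t(x)\le\sum_{m>\mu t}e^{-m}\le2e^{-\mu t}$.

\medskip\noindent
\emph{Case 2: for every $m\ge2$, it has fewer than $m$ edges of length at least
$\eps|x|/m^2$.} Then the edges other than the longest have total length less than
$\eps|x|$. So the longest edge is a $t$-bridge between $S(0,\eps|x|)$ and
$S(x,\eps|x|)$. The processes $Z$ and $Z'$ are independent, with means at most
$V$. By Jensen's inequality and \eqref{bridge}--\eqref{kappa}, this case has
probability at most
\[
1-e^{-\kappa j(x)n^{2d}}=1-e^{-\kappa j(x/n)}.
\]

\medskip\noindent
\emph{Case 3: for some $2\le m\le\mu t$, it has $m$ edges of length at least
$r=\eps|x|/m^2$.} Let $\xi_1,\dots,\xi_m$ be the displacements of these edges, and
let $z_0,\dots,z_m$ be those of the remaining subpaths. By Lemma \ref{bk}, a path
with given displacements exists with probability at most
\[
\prod_{i=1}^mJ(\xi_i)\cdot\frac1{m!}\,
\EE\Big(t-\sum_{i=0}^mT^i(0,z_i)\Big)_+^m,
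\]
where the $T^i$ are independent copies of $T$. The vector $\xi_m$ is determined by
$x$ and the other displacements, and $J(\xi_m)\le Cr^{-2d}$. The sum over each
other $\xi_i$ contributes at most $Cr^{-d}$. The sum of the last factor over
$z_0,\dots,z_m$ is the convolution power $V^{*(m+1)}(t)$. By log-concavity of $U$,
\[
V^{*(m+1)}(t)\le A^{m+1}\,t^m\,U\big(t/(m+1)\big)^{m+1}.
\]
Since $|x|\ge\eps n$, Case 3 has probability at most $(\eps n/|x|)^{3d}\psi(t)$,
where
\[
\psi(t)=\sum_{2\le m\le\mu t}t^m
\left(C_\eps\,m^{2d}\,\frac{U(t/(m+1))}{U(t)}\right)^{m+1}
\]
and $C_\eps$ does not depend on $A$.

We claim that $\psi(t)\to0$. By Lemma \ref{U}(i), the term with a fixed index $m$
equals
\[
t^{\,m-\frac{m+1}2\log_2(m+1)+o(1)}.
\]
The limiting exponent is negative for $m=2$ because $3^3>2^4$, and it is at most
$-1$ for $m\ge3$. For $2^{4d+4}\le m\le\mu t$, the expression in parentheses is at
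most $t^{2d}\,t^{-(2d+2)+o(1)}$, uniformly in $m$. For large $t$, these terms are
therefore at most $t^{-m/2}$. The claim follows.

\medskip
Combining the three cases, for large $t$ and $|x|\ge\eps n$ we have
\begin{equation}\label{pointwise}
\PP(T(0,x)\le t)\le1-e^{-\kappa j(x/n)}+(\eps n/|x|)^{3d}\psi(t)+q_t(x).
\end{equation}
Sum over these $x$, and add the at most $(3\eps n)^d$ remaining sites. The first
term gives a Riemann sum, so by \eqref{volume},
\[
V(t)\le\big((3\eps)^d+\omega\sqrt{\pi\kappa}+o(1)\big)\,n^d.
\]
Hence there is $t_0$, independent of $A$, such that $V(t)<AU(t)$ whenever
$t\ge t_0$ and $V\le AU$ on $[0,t]$. Now choose $A\ge1$ with $V<AU$ on $[0,t_0]$.
The continuous functions $V$ and $AU$ cannot have a first meeting time, so $V<AU$
everywhere.

Finally, fix $\Lambda\ge1$, and for large $|x|$ choose $t$ with $n=|x|/\Lambda$.
Then $t\sim t_b(x)$ by Lemma \ref{U}(iii), and \eqref{pointwise} gives
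$\PP(T(0,x)\le t)\le C\Lambda^{-2d}+o(1)$. Let $\Lambda\to\infty$.
\end{proof}

\subsection{Lower bound on the growth}

The greedy cascade of Section \ref{sec-order} selects the fastest edge between two
boxes. To obtain the exact constant, we select the edge that completes the fastest
connection, and we keep track of the volume of the ball.

\begin{prop}\label{lower}
Let $b<b_*$. For every sufficiently small $\eps>0$ there are $A>0$ and $t_0$ such
that
\[
\PP\big(\card B_t\ge AU_b(t)\ \ \forall\,t\ge t_0\big)\ge1-\eps.
\]
For each $h>0$, $\PP(T(0,x)>(1+h)t_b(x))\to0$ as $|x|\to\infty$.
\end{prop}

\begin{proof}
By \eqref{volume}, fix $\kappa<\kappa_b$ with $\omega\sqrt{\pi\kappa}>1$. Let
$\eps>0$ satisfy $(1-\eps)\omega\sqrt{\pi\kappa}>1+2\eps$. Choose $\Lambda>1$ so
large that
\begin{equation}\label{Lambda}
(1-\eps)\int_{1/\Lambda\le|z|\le\Lambda}\big(1-e^{-\kappa j(z)}\big)dz>1+2\eps,
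\qquad\max_{|z|=1/\Lambda}e^{-\kappa j(z)}\le\eps.
\end{equation}
We will choose $H_0$ large, and then $t_0$ large. Put
\[
A=H_0/U(t_0),\qquad H=AU,\qquad\rho(s)=2\Lambda H(s)^{1/d}.
\]
Let $Z_x(s)$ be the number of sites reached from $x$ within time $s$ by paths
inside $S(x,\rho(s))$. It is nondecreasing in $s$. Call $x$ \emph{good up to $t$}
if $Z_x(s)\ge H(s)$ for all $s\in[t_0/3,t]$. This event depends only on the edges
inside $S(x,\rho(t))$.

For $s\le t_0$, the box $S(0,\rho(s))$ has at least $H(s)$ sites, and it lies in
$S(0,2\Lambda H_0^{1/d})$. Hence $0$ is good up to $t_0$ if all edges from $0$ into
the latter box have time at most $t_0/3$. For fixed $H_0$ and large $t_0$, it
follows that
\begin{equation}\label{start}
\PP(0\text{ is good up to }t_0)\ge1-\eps/2.
\end{equation}

Now let $t\ge t_0$. Put $n=H(t)^{1/d}$, $\rho'=\rho(2t/3)$ and
$\mathcal A=\{x\in\Z^d:n/\Lambda\le|x|\le\Lambda n\}$. We have $n\ge H_0^{1/d}$.
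By Lemma \ref{U}(i), $\rho'/n$ is uniformly small when $t_0$ is large. For
$x\in\mathcal A$, let $I_x$ be the indicator that there is a $t$-bridge between
$S(0,\rho')$ and $S(x,\rho')$. Then $Z_0(t)\ge\sum_{x\in\mathcal A}I_x$.

If $0$ and $x$ are both good up to $2t/3$, the quantity in \eqref{convolution} is
at least $\int_{t/3}^{2t/3}H(s)H(t-s)\,ds$. On this event, (A), Lemma \ref{U}(ii)
and \eqref{bridge} give, for large $H_0$ and $t_0$,
\begin{equation}\label{success}
\PP\big(I_x=1\mid\text{edges inside the two boxes}\big)\ge1-e^{-\kappa j(x/n)}.
\end{equation}

Suppose that a site is good up to $2t/3$ with probability at least $1-\eps$. Let
$\mathcal F$ be generated by the edges inside $S(0,\rho')$. On the event that $0$
is good up to $2t/3$, \eqref{success} and \eqref{Lambda} give, for large $H_0$,
\[
\EE\Big[\sum_{x\in\mathcal A}I_x\,\Big|\,\mathcal F\Big]
\ge(1-\eps)\sum_{x\in\mathcal A}\big(1-e^{-\kappa j(x/n)}\big)\ge(1+2\eps)\,n^d.
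\]
Given $\mathcal F$, the variables $I_x$ and $I_{x'}$ depend on disjoint sets of
edges when $|x-x'|>2\rho'$. So the conditional variance of the sum is at most
$(2\Lambda n+1)^d(4\rho'+1)^d$. By Lemma \ref{U}(i), $U(2t/3)/U(t)\le t^{-1/4}$ for
large $t$. Chebyshev's inequality now yields
\begin{equation}\label{step}
\PP\big(0\text{ is good up to }2t/3,\ \ Z_0(t)<(1+\eps)H(t)\big)
\le C\big(t^{-1/4}+H(t)^{-1}\big),
\end{equation}
where $C$ depends only on $d$, $\eps$ and $\Lambda$.

Define $t_i$ by $H(t_i)=(1+\eps)^iH_0$ for $i\ge0$. By Lemma \ref{U}(i), an
interval $[s,2s]$ with $s\ge t_0$ contains $O(\log s)$ of these times, with a
constant independent of $H_0$ and $t_0$. We can therefore choose $H_0$, and then
$t_0$, so large that all the preceding requirements hold and
\begin{equation}\label{sum}
\sum_{i\ge0}C\big(t_i^{-1/4}+H(t_i)^{-1}\big)\le\eps/2.
\end{equation}
If $0$ is good up to $t_i$ and $Z_0(t_i)\ge(1+\eps)H(t_i)$, then $0$ is good up to
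$t_{i+1}$, by monotonicity. By induction on $i$, using \eqref{start}, \eqref{step}
and \eqref{sum}, we get
\[
\PP(0\text{ is not good up to }t_i)
\le\frac\eps2+\sum_{l<i}C\big(t_l^{-1/4}+H(t_l)^{-1}\big)\le\eps.
\]
At each stage this bound supplies the supposition under which \eqref{step} was
derived. So $0$ is good up to all times with probability at least $1-\eps$, which
proves the first assertion.

For large $|x|$, choose $t$ with $n=\Lambda|x|$. Then $x\in\mathcal A$, and
$t\sim t_b(x)$ by Lemma \ref{U}(iii). By \eqref{success} and \eqref{Lambda},
$\PP(T(0,x)>t)\le3\eps$. Since $\eps$ can be arbitrarily small, the second
assertion follows.
\end{proof}

We can now finish the proof of Theorem \ref{marginal}. We have
$t_b(x)=e^{b_*-b}\,t_{b_*}(x)$. Letting $b\to b_*$ in Propositions \ref{upper} and
\ref{lower} shows that $T(0,x)/t_{b_*}(x)\to1$ in probability, which is the first
claim. The same propositions, with Markov's inequality, give
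$\log\card B_t=\log U_{b_*}(t)+o(\log t)$ in probability.

For the diameter, the lower bound follows from $(\diam B_t+1)^d\ge\card B_t$. For
the upper bound, put $R=(t^2V(t))^{1/d}$. By Lemma \ref{bk}, the probability that
some self-avoiding path from $0$ with time at most $t$ has an edge longer than $R$
is at most $V(t)\cdot CtR^{-d}=C/t$. By \eqref{count}, with probability tending to
one all such paths have at most $\mu t$ edges. Thus $\diam B_t\le2\mu tR$ with
probability tending to one, and Proposition \ref{upper} completes the proof.

\section{Power-law kernels}\label{sec-examples}

Let $J(z)=\|z\|^{-\alpha}$, where $\|\cdot\|$ is any norm on $\R^d$.

For $2d<\alpha<2d+1$, Theorem \ref{limit} and Corollary \ref{shape} give
\[
\frac{T(0,\lfloor nx\rfloor)}{n^{\alpha-2d}}\longrightarrow D(0,x),\qquad
\frac{\diam B_t}{t^{1/(\alpha-2d)}}\longrightarrow\diam\mathcal B
\]
in distribution. For $x\neq0$, both limits are positive, finite and random. So the
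powers found in \cite{CD} carry no logarithmic correction, and no rescaling of
$B_t$ has a deterministic compact limit other than a point.

For $\alpha=2d$, the constant $\omega$ is the volume of the unit ball of
$\|\cdot\|$. For the $\ell^1$ norm used in \cite{CD} it equals $2^d/d!$, and
Theorem \ref{marginal} reads
\[
T(0,x)\sim\frac{(d!)^2}{4^d}\sqrt{\frac2{e\pi^3}}
\left(\frac{d\log|x|}{\log2}\right)^{1/4}
\exp\Big(2\sqrt{d\,\log2\,\log|x|}\Big)\qquad\text{in probability.}
\]

\begin{rem}
Both inequalities in (B) are needed for our construction of $D$. The greedy
cascade is summable because $\gamma>0$. The induction on scales and the H\"older
step in Lemma \ref{chain} both use $\gamma<1$. We make no claim about
$\alpha=2d+1$ or $\alpha<2d$.
\end{rem}

\end{document}
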